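\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gap}{\par\vspace{.25cm}}

\title{Dimension Series of Nilpotent Metabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
For a group $G$, we ask how far one must go along its integral dimension series $\{\delta_n(G)\}_{n\geq 1}$ to get inside a given term of its lower central series $\{\gamma_n(G)\}_{n\geq 1}$. It is proved that $\delta_5(G)\subseteq\gamma_4(G)$ for every group $G$, which answers a question from the Kourovka Notebook. This is the case $c=3$ of a linear bound: if $G$ is metabelian and nilpotent of class at most $c$, where $c\geq 2$, then $\delta_n(G)=1$ for $n\geq\max\{2c-1,\,3c-5\}$. Examples with $\delta_{2c-2}(G)\neq 1$ show that the bound is exact for $c=3$ and $c=4$.
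\end{abstract}

\section{Introduction}

Let $G$ be a group and let $\varpi(G)$ be the augmentation ideal of its group ring $\Z[G]$. The lower central series of $G$ is given by $\gamma_1(G)=G$ and $\gamma_{n+1}(G)=[\gamma_n(G),\,G]$, and its dimension series by $\delta_n(G)=G\cap(1+\varpi^n(G))$. One always has $\gamma_n(G)\subseteq\delta_n(G)$, with equality for $n\leq 3$. I.~B.~S. Passi \cite{Passi} proved that $\delta_4(G)=\gamma_4(G)$ for finite $p$-groups with $p$ odd, whereas E. Rips \cite{Rips} found a $2$-group of class three with $\delta_4(G)\neq 1$. B.~I. Plotkin \cite{Plotkin} then asked whether the length of the dimension series of a nilpotent group is bounded in terms of its class. For class three, the best answer compatible with Rips's example would be
\begin{equation}\label{question}
\delta_5(G)\subseteq\gamma_4(G)\quad\text{for every group }G.
\end{equation}
Whether (\ref{question}) holds is asked in the Kourovka Notebook \cite[Problem 20.84]{Kourovka}, and the question is recorded as open in the recent paper \cite{IMP}. Note that groups of class three are metabelian. For a finitely generated metabelian group, N. Gupta, A.~W. Hales and Passi \cite{GHP} showed that the two series agree from some point on, but this point depends on the group.
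\gap

More is known for a Lie ring $L$, whose dimension series is defined by means of its universal enveloping algebra \cite{BartholdiPassi}. Passi and T. Sicking \cite{PassiSicking} proved that $2\delta_n(L)\subseteq\gamma_n(L)$ if $L$ is metabelian, and gave metabelian Lie rings of class $c$ with $\delta_{2c-2}(L)\neq 0$. V. Ionin, R. Mikhailov and T. Petrov \cite{IMP} have shown that $\delta_{2c-1}(L)=0$ for every metabelian Lie ring of class $c\geq 2$, and in particular that the Lie analogue of (\ref{question}) is true.
\gap

Our argument shares some features with that of \cite{PassiSicking}. Passi and Sicking start from a pre-abelian presentation, separate the variables by endomorphisms that kill the first few generators, and compare a quadratic expression with its reversal. The last step gives a commutator at the cost of a factor $2$. We start from such a presentation too, make a similar comparison for the factor set of $G$ over its derived subgroup (Lemma \ref{factor}), and use it to construct polynomial maps in the sense of Passi \cite{PassiPoly,Passi}. To avoid the factor $2$, we write an alternating form as the difference of a triangular form and its reversal (Lemma \ref{reversal}). This classical device is also used in \cite{IMP}. From class four on, a further correction is required (Lemma \ref{correction}).
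\gap

The outcome (Theorem \ref{main}) is that a metabelian group $G$ of class at most $c$, where $c\geq 2$, has $\delta_n(G)=1$ for $n\geq\max\{2c-1,\,3c-5\}$. In particular, (\ref{question}) is true (Corollary \ref{five}). We also construct, for every $c\geq 3$, a metabelian group of class at most $c$ with $\delta_{2c-2}(G)\neq 1$. So the theorem is exact for $c=3$ and $c=4$. For $c\geq 5$ the best bound lies between $2c-1$ and $3c-5$; we do not determine it.

\section{Dimension series of nilpotent metabelian groups}

We write $[x,\,y]=x^{-1}y^{-1}xy$, $G'=\gamma_2(G)$ and $\T=\Q/\Z$. A map $f$ from a group $H$ to an abelian group is always extended additively to $\Z[H]$, and it has \emph{degree at most $d$} if it vanishes on $\varpi^{d+1}(H)$. Put $\partial_gf(h)=f(hg)-f(h)$. Then $f$ has degree at most $d$ if and only if every $\partial_gf$ has degree at most $d-1$, where only the zero map has negative degree. A map $q$ between abelian groups is \emph{quadratic} if $q(u+v)-q(u)-q(v)$ is biadditive.
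\gap

\begin{theorem}\label{main}
Let $c\geq 2$, and let $G$ be a metabelian group with $\gamma_{c+1}(G)=1$. Then $\delta_n(G)=1$ for all $n\geq\max\{2c-1,\,3c-5\}$.
\end{theorem}
\gap

An element of $\delta_n(G)$ lies in $\delta_n(H)$ for some finitely generated subgroup $H$ of $G$, and finitely generated nilpotent groups are residually finite. We may therefore assume that $G$ is finite.
\gap

We fix the generators of a pre-abelian presentation of $G$. That is, we choose $x_1,\,\ldots,\,x_m\in G$ such that $G/G'$ is the direct product of the cyclic groups $\langle x_iG'\rangle$, of orders $e_i$, say. The $x_i$ generate $G$, because $G$ is nilpotent. Let $A=G'$, written additively, and put $a_i=x_i^{e_i}\in A$. Then $A$ is a right module over
\[
\Gamma=\Z[t_1^{\pm1},\,\ldots,\,t_m^{\pm1}],
\]
with $t_i$ acting as conjugation by $x_i$. Let $\Delta$ be the ideal of $\Gamma$ generated by the elements $t_i-1$, and $\s\subseteq\Delta$ the ideal generated by the elements $s_i=t_i^{e_i}-1$. We have
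\begin{equation}\label{ann}
A\s=0,\qquad A\Delta^{c-1}=0.
\end{equation}
The identity $[gh,\,x]=[g,\,x]^h[h,\,x]$ gives
\begin{equation}\label{power}
[x_i^k,\,x_j]=[x_i,\,x_j]\,\tau_i(k),\quad\text{where}\quad\tau_i(k)=\frac{t_i^k-1}{t_i-1}\in\Gamma\quad(k\in\Z).
\end{equation}
For $0\leq i\leq m$, let $\pi_i$ be the ring endomorphism of $\Gamma$ that sends $t_1,\,\ldots,\,t_i$ to $1$ and fixes the other $t_j$. It maps each of $\Delta$ and $\s$ into itself.
\gap

For $n=(n_1,\,\ldots,\,n_m)\in\Z^m$, put $x^n=x_1^{n_1}\cdots x_m^{n_m}$ and $t^n=t_1^{n_1}\cdots t_m^{n_m}$. Let $n^{(i)}$ be the vector obtained from $n$ by adding $e_i$ to its $i$th entry. The product in $G$ of $x^n$ and $a\in A$ is written $x^n\cdot a$. Moving $x_i^{e_i}$ to the right, we find that
\begin{equation}\label{move}
x^{n^{(i)}}=x^n\cdot a_i\pi_i(t^n).
\end{equation}
Define a biadditive map $\theta:\Gamma\times\Gamma\to A$ and an additive map $\kappa:\Gamma\to A$ by
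\[
x^nx^{n'}=x^{n+n'}\cdot\theta(t^n,\,t^{n'}),\qquad x^n=x^{\bar n}\cdot\kappa(t^n),
\]
where $\bar n_i$ is the least nonnegative residue of $n_i$ modulo $e_i$.
\gap

Let $F$ be the free group on $X_1,\,\ldots,\,X_m$, mapped onto $G$ by $X_i\mapsto x_i$. For $g\in F$, let $n(g)\in\Z^m$ be its vector of exponent sums, and write the image of $g$ in $G$ as $x^{n(g)}\cdot\alpha(g)$. This defines a map $\alpha:F\to A$.
\gap

\begin{lemma}\label{factor}
The maps $\alpha$, $\theta$ and $\kappa$ have the following properties.
\begin{itemize}
\item[$(i)$] $\alpha(\varpi^d(F))\subseteq\gamma_d(G)$ and $\theta(\Delta^d,\,\Delta^{d'})\subseteq\gamma_{d+d'}(G)$ for all $d,\,d'\geq 1$.
\item[$(ii)$] $\kappa(s_iu)=a_i\pi_i(u)$ for all $u\in\Gamma$, and $\kappa(\s^2)=0$.
\item[$(iii)$] $\theta(r,\,v)=\kappa(r)v-\kappa(rv)$ and $\theta(v,\,r)=-\kappa(rv)$ for all $r\in\s$ and $v\in\Delta$.
\end{itemize}
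\end{lemma}

\begin{proof}
$(i)$ Let $U\mapsto\overline U$ be the ring homomorphism $\Z[F]\to\Gamma$ with $\overline X_i=t_i$. For $g,\,h\in F$ we have $\alpha(gh)=\theta(\overline g,\,\overline h)+\alpha(g)\overline h+\alpha(h)$. Hence
\begin{equation}\label{alpha}
\alpha(UV)=\theta(\overline U,\,\overline V)+\alpha(U)\overline V\qquad(U\in\varpi(F),\ V\in\Z[F]).
\end{equation}
Next, $\theta(t^n,\,1)=0$ and $\theta(t^n,\,t_j)=[x_{j+1}^{n_{j+1}}\cdots x_m^{n_m},\,x_j]$. By (\ref{power}), this commutator equals $\sum_{l>j}[x_l,\,x_j]\,\tau_l(n_l)\pi_l(t^n)$. Therefore
\[
\theta(u,\,t_j-1)=\sum_{l>j}[x_l,\,x_j]\,\frac{\pi_{l-1}(u)-\pi_l(u)}{t_l-1}\qquad(u\in\Gamma).
\]
If $u\in\Delta^d$, then the numerators lie in $\Delta^d$. The quotients lie in $\Delta^{d-1}$, since $\bigoplus_k\Delta^k/\Delta^{k+1}$ is a polynomial ring in the classes of the $t_l-1$. Thus $\theta(\Delta^d,\,t_j-1)\subseteq A\Delta^{d-1}\subseteq\gamma_{d+1}(G)$.

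As $\varpi^{d+1}(F)=\sum_j\varpi^d(F)(X_j-1)$, the first assertion now follows from (\ref{alpha}) by induction on $d$, the case $d=1$ being trivial. The second follows from the first on taking $U\in\varpi^d(F)$ and $V\in\varpi^{d'}(F)$ in (\ref{alpha}).
\gap\noindent
$(ii)$ For $u=t^n$ the formula is a restatement of (\ref{move}), and the general case follows by additivity. If $u\in\s$, then $a_i\pi_i(u)\in A\s=0$.
\gap\noindent
$(iii)$ We may assume that $r=s_it^n$. Let $w=t^{n'}$. By (\ref{move}) and $(ii)$,
\[
x^{n^{(i)}}=x^n\cdot\kappa(r),\qquad x^{n^{(i)}+n'}=x^{n+n'}\cdot\kappa(rw).
\]
Each of the products $x^{n^{(i)}}x^{n'}$ and $x^{n'}x^{n^{(i)}}$ can thus be brought into the form $x^{n+n'}\cdot a$ in two ways. Comparing the results gives
\begin{align*}
\kappa(rw)+\theta(t^{n^{(i)}},\,w)&=\theta(t^n,\,w)+\kappa(r)w,\\
\kappa(rw)+\theta(w,\,t^{n^{(i)}})&=\theta(w,\,t^n)+\kappa(r).
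\end{align*}
That is, $\theta(r,\,w)=\kappa(r)w-\kappa(rw)$ and $\theta(w,\,r)=\kappa(r)-\kappa(rw)$. The assertion follows, because the elements $w-1$ span $\Delta$.
\end{proof}
\gap

Degrees will be counted by means of two standard facts.

\begin{lemma}\label{degree}
Let $f$ and $f'$ be maps on a group $H$, of degrees at most $d$ and $d'$.
\begin{itemize}
\item[$(i)$] If $\beta$ is biadditive, then $\beta(f,\,f')$ has degree at most $d+d'$.
\item[$(ii)$] If $q$ is quadratic, then $q\circ f$ has degree at most $2d$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma(u,\,v)=q(u+v)-q(u)-q(v)$. Both parts follow by induction on the degrees from the identities
\begin{align*}
\partial_g\beta(f,\,f')&=\beta(\partial_gf,\,f')+\beta(f,\,\partial_gf')+\beta(\partial_gf,\,\partial_gf'),\\
\partial_g(q\circ f)&=q\circ\partial_gf+\sigma(f,\,\partial_gf).\qedhere
\end{align*}
\end{proof}
\gap

The next lemma turns the agreement of a form with its reversal into a quadratic map.

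\begin{lemma}\label{reversal}
Let $P$ be a finitely generated abelian group, $R$ a subgroup of $P$, and $\beta:P\times P\to\T$ a biadditive map. Suppose that $\beta(R,\,R)=0$ and that $\beta(\rho,\,p)=\beta(p,\,\rho)$ for all $\rho\in R$ and $p\in P$. Then there is a quadratic map $q:P\to\T$ such that
\[
q(p+\rho)-q(p)=\beta(\rho,\,p)\qquad(\rho\in R,\ p\in P).
\]
\end{lemma}

\begin{proof}
The alternating form $\omega(p,\,p')=\beta(p,\,p')-\beta(p',\,p)$ factors through $P/R$. Write $P/R$ as a direct sum of cyclic groups $\langle p_i\rangle$. Define a biadditive form $\beta'$ on $P/R$ by $\beta'(p_i,\,p_j)=\omega(p_i,\,p_j)$ for $i<j$ and $\beta'(p_i,\,p_j)=0$ for $i\geq j$, and regard it as a form on $P$. Then $\beta'(p,\,p')-\beta'(p',\,p)=\omega(p,\,p')$. So $\sigma=\beta-\beta'$ is symmetric, and it agrees with $\beta$ on $R\times P$.

The rule $(p,\,z)+(p',\,z')=(p+p',\,z+z'+\sigma(p,\,p'))$ therefore makes $P\times\T$ an abelian group. Since $\sigma(R,\,R)=0$, the map $(\rho,\,z)\mapsto z$ is a homomorphism on the subgroup $R\times\T$. As $\T$ is divisible, it extends to a homomorphism on $P\times\T$, which has the form $(p,\,z)\mapsto z-q(p)$. Then $q(R)=0$ and $q(p+p')-q(p)-q(p')=\sigma(p,\,p')$, so $q$ is as required.
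\end{proof}
\gap

The last lemma is needed only for $c\geq 4$. For $c\leq 3$ we have $A\Delta^2=0$, and $E_i=0$ has the stated properties.

\begin{lemma}\label{correction}
Let $\chi:A\to\T$ be a homomorphism and let $1\leq i\leq m$. There is a map $E_i:\Z^m\to\T$ of degree at most $3c-6$ such that, for all $n\in\Z^m$,
\[
E_i(n^{(i)})-E_i(n)=\chi\bigl(a_i(\pi_i(t^n)-1)^2\bigr),\qquad E_i(n^{(j)})=E_i(n)\quad(j\neq i).
\]
\end{lemma}

\begin{proof}
Consider the finite abelian group $J=\Delta/(\Delta^{c-1}+\s)$. Choose elements $u_1,\,\ldots,\,u_l\in\Delta$ whose images generate the summands of a cyclic decomposition of $J$, with orders $d_1\mid d_2\mid\cdots\mid d_l$. Write $u_\nu=\sum_j(t_j-1)u_{\nu j}$ with $u_{\nu j}\in\Gamma$, and put $b_\nu=\sum_j[x_i,\,x_j]\,u_{\nu j}\in A$. By (\ref{power}),
\[
b_\nu\tau_i(e_i)=\sum_j[a_i,\,x_j]\,u_{\nu j}=a_iu_\nu.
\]
Since $\tau_i(k+e_i)\equiv\tau_i(k)+\tau_i(e_i)$ modulo $\s$, it follows that
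\begin{equation}\label{shift}
b_\nu\tau_i(k+e_i)-b_\nu\tau_i(k)=a_iu_\nu\qquad(k\in\Z).
\end{equation}

For $1\leq r\leq c-2$, define a symmetric biadditive form $\beta_r$ on $J$ by
\[
\beta_r(u_\mu,\,u_\nu)=\beta_r(u_\nu,\,u_\mu)=\chi\bigl(b_\nu(t_i-1)^{r-1}u_\mu\bigr)\qquad(\mu\leq\nu).
\]
This is possible because, by (\ref{ann}), the right-hand side is annihilated by $d_\mu$, and hence also by $d_\nu$. For $k\in\Z$, put $B_k=\sum_{r=1}^{c-2}\binom{k}{r}\beta_r$. We have $\tau_i(k)\equiv\sum_{r=1}^{c-2}\binom kr(t_i-1)^{r-1}$ modulo $\Delta^{c-2}$, and $A\Delta^{c-2}u_\mu=0$. Hence
\[
B_k(u_\mu,\,u_\nu)=\chi\bigl(b_\nu\tau_i(k)u_\mu\bigr)\qquad(\mu\leq\nu).
\]
The map $(u,\,v)\mapsto\chi(a_iuv)$ is also a symmetric biadditive form on $J$. Thus (\ref{shift}) gives
\[
B_{k+e_i}(u,\,v)-B_k(u,\,v)=\chi(a_iuv)\qquad(u,\,v\in J).
\]

Let $y(n)$ be the class of $\pi_i(t^n)-1$ in $J$, and set $E_i(n)=B_{n_i}(y(n),\,y(n))$. As $y(n^{(j)})=y(n)$ for every $j$, both required identities hold. The map $y$ has degree at most $c-2$, and so do the maps $n\mapsto\binom{n_i}{r}$ with $r\leq c-2$. By Lemma \ref{degree}, $E_i$ has degree at most $3(c-2)$.
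\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $d=\max\{2c-2,\,3c-6\}$. Let $Z$ be the intersection of $A$ with the centre of $G$, so that $\gamma_c(G)\subseteq Z$ and $Z\Delta=0$. Given a homomorphism $\chi:A\to\T$, we shall construct a map $f:G\to\T$ of degree at most $d$ such that
\begin{equation}\label{goal}
f(z)-f(1)=\chi(z)\qquad(z\in Z).
\end{equation}

Let $P=\Delta/\Delta^c\oplus A/Z$, and denote elements of $P$ by their representatives. By (\ref{ann}) and Lemma \ref{factor}$(i)$, the formula
\[
\beta\bigl((u,\,a),\,(v,\,b)\bigr)=-\chi\bigl(\theta(u,\,v)+av\bigr)
\]
defines a biadditive form on $P$. Let $R$ be the subgroup of $P$ consisting of the elements $\rho(r)=(r,\,-\kappa(r))$ with $r\in\s$. For $p=(v,\,b)\in P$, Lemma \ref{factor}$(iii)$ and (\ref{ann}) give
\begin{align*}
\beta(\rho(r),\,p)&=-\chi\bigl(\theta(r,\,v)-\kappa(r)v\bigr)=\chi(\kappa(rv)),\\
\beta(p,\,\rho(r))&=-\chi\bigl(\theta(v,\,r)+br\bigr)=\chi(\kappa(rv)).
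\end{align*}
These values are equal, and they vanish for $p\in R$ because $\kappa(\s^2)=0$. Lemma \ref{reversal} therefore provides a quadratic map $q:P\to\T$ with
\begin{equation}\label{q}
q(v+r,\,b-\kappa(r))-q(v,\,b)=\chi(\kappa(rv))\qquad(r\in\s,\ v\in\Delta,\ b\in A).
\end{equation}
Choose $\lambda_j\in\T$ with $e_j\lambda_j=\chi(a_j)$, take the maps $E_j$ of Lemma \ref{correction}, and define
\[
\Phi(n,\,a)=\chi(a)+q(t^n-1,\,a)+\sum_{j}n_j\lambda_j-\sum_jE_j(n)\qquad(n\in\Z^m,\ a\in A).
\]

We claim that $\Phi(n,\,a)$ depends only on the element $x^n\cdot a$ of $G$. Fix $i$ and $n$, and put $y=\pi_i(t^n)$. Apply (\ref{q}) with $r=s_it^n$, $v=t^n-1$ and $b=a+a_iy$. By Lemma \ref{factor}$(ii)$, we have $\kappa(r)=a_iy$ and $\kappa(rv)=a_i(y^2-y)$, so
\[
q(t^{n^{(i)}}-1,\,a)-q(t^n-1,\,a+a_iy)=\chi\bigl(a_i(y^2-y)\bigr).
\]
Taking the four terms of $\Phi$ in turn, we obtain
\[
\Phi(n^{(i)},\,a)-\Phi(n,\,a+a_iy)=\chi\Bigl(a_i\bigl(-y+(y^2-y)+1-(y-1)^2\bigr)\Bigr)=0.
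\]
By (\ref{move}), the pairs $(n^{(i)},\,a)$ and $(n,\,a+a_iy)$ represent the same element of $G$. Such replacements, in either direction, take any pair to one with $0\leq n_j<e_j$ for all $j$, and each element of $G$ is represented by exactly one pair of that kind. This proves the claim.
\gap

We may thus define $f(x^n\cdot a)=\Phi(n,\,a)$. Equation (\ref{goal}) holds, since $Z$ has trivial image in $P$. To bound the degree of $f$, it is enough to bound that of its pullback $g\mapsto\Phi(n(g),\,\alpha(g))$ to $F$, because $\varpi^{d+1}(F)$ maps onto $\varpi^{d+1}(G)$. By Lemma \ref{factor}$(i)$, the first term $\chi\circ\alpha$ has degree at most $c\leq 2c-2$, and the map
\[
F\to P,\qquad g\mapsto(t^{n(g)}-1,\,\alpha(g)),
\]
has degree at most $c-1$. The second term therefore has degree at most $2c-2$, by Lemma \ref{degree}. The third term has degree at most $1$, and the fourth at most $3c-6$. Hence $f$ has degree at most $d$.
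\gap

Now let $z\in Z\cap\delta_{d+1}(G)$. Then $z-1\in\varpi^{d+1}(G)$, so $\chi(z)=0$ by (\ref{goal}). As $\chi$ was arbitrary, $z$ is trivial. Thus the normal subgroup $\delta_{d+1}(G)$, which is contained in $\delta_2(G)=A$, meets the centre of the nilpotent group $G$ trivially. It follows that $\delta_{d+1}(G)=1$. $\Box$
\gap

\begin{coro}\label{five}
For every group $G$,
\[
\delta_5(G)\subseteq\gamma_4(G)\qquad\text{and}\qquad\delta_{3c-5}(G)\subseteq\gamma_{c+1}(G)\,G''\quad(c\geq 4).
\]
In particular, every nilpotent group of class at most three embeds in the adjoint group of an associative ring $S$ with $S^5=0$.
\end{coro}

\begin{proof}
Apply Theorem \ref{main} to $G/\gamma_{c+1}(G)G''$, noting for $c=3$ that $G''\subseteq\gamma_4(G)$. For the last statement, take $S=\varpi(G)/\varpi^5(G)$ and the map $g\mapsto g-1$.
\end{proof}
\gap

We end with a group analogue of the Lie rings constructed in \cite{PassiSicking}. For $c=3$, the existence of such a group is Rips's theorem \cite{Rips}. For $c=4$, one is obtained in \cite{IMP} from \cite[Example 2.16]{MikhailovPassi} by a computer calculation. The use of high powers to transfer a Lie ring computation to a group follows L. Bartholdi and Mikhailov \cite{BartholdiMikhailov}.

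\begin{example}\label{example}
For every $c\geq 3$ there is a metabelian group $G$ with $\gamma_{c+1}(G)=1$ and $\delta_{2c-2}(G)\neq 1$.
\end{example}

\begin{proof}
Put $N=2c-2$ and $M=(N!)^2$. Let $W=\Z^4\subseteq\Q^4$ have basis $w_1,\,\ldots,\,w_4$. Let $\omega$ be the alternating form on $\Q^4$ such that $\omega(w_3,\,w_1)=\omega(w_4,\,w_2)=1$ and the planes $\langle w_1,\,w_3\rangle$ and $\langle w_2,\,w_4\rangle$ are orthogonal. Define a linear map $T$ by
\begin{align*}
16\,Tw_1&=16w_1+2w_2+18w_4,&16\,Tw_2&=w_1+8w_2-18w_3,\\
16\,Tw_3&=9w_2-16w_3+w_4,&16\,Tw_4&=-9w_1+2w_3-8w_4.
\end{align*}
The images of the $w_k$ under $(16T)^2$ are $24$ times the rows of the matrix
\[
\begin{pmatrix}4&2&0&6\\1&-4&6&0\\0&-3&4&-1\\-3&0&-2&-4\end{pmatrix},
\]
whose square is zero. So $T^4=0$. A suitable integer multiple $L$ of the lattice $\sum_{k=0}^3(T/M)^kW$ then satisfies $L\subseteq MW$ and $TL\subseteq ML$. Put $V=\{v\in\Q^4\mid\omega(v,\,L)\subseteq\Z\}$, so that $L\subseteq W\subseteq MV$.

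Let $l_1,\,\ldots,\,l_4$ be a basis of $L$, and define $l_k^*\in V$ by $\omega(l_k^*,\,l_k)=1$ and $\omega(l_k^*,\,l_j)=0$ for $j\neq k$. Put $v_k=Ml_k^*\in MV$ and $r_k=Tl_k/M\in L$. The tensor $\sum_kl_k^*\otimes Tl_k$ is the same for every basis of $\Q^4$. The basis dual to $w_1,\,\ldots,\,w_4$ is $w_3,\,w_4,\,-w_1,\,-w_2$, and computing with it we find that
\begin{equation}\label{identity}
\sum_kv_kr_k=2w_3w_1+w_4w_2\ \text{ in }\ \mathrm{Sym}^2(\Q^4),\qquad\sum_k\omega(v_k,\,r_k)=\operatorname{tr}T=0.
\end{equation}

\emph{The group.} Let $H=V\times\Q$, with multiplication
\[
(v,\,s)(v',\,s')=(v+v',\,s+s'+\tfrac12\omega(v,\,v')).
\]
Put $H_0=W\times\Q$ and $K=0\times\Q$. Then $K$ is central, and $B=H/H_0=V/W$ is a finite abelian group. Since $[H_0,\,H_0]\subseteq 0\times\Z$, there is a homomorphism $\psi:H_0\to\T$ with $\psi(0,\,s)=s+\Z$. Let $C_k$ be the group of maps $B\to\T$ of degree at most $k$, on which $H$ acts by $f^{(v,s)}(b)=f(b+v)$. The formula
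\[
\iota(w,\,s)(v+W)=\psi(w,\,s)+\omega(w,\,v)
\]
defines an $H$-equivariant homomorphism $\iota:H_0\to C_1$. As $H_0$ acts trivially on $C_{c-1}$, the elements $h\,\iota(h)^{-1}$ with $h\in H_0$ form a normal subgroup of $H\ltimes C_{c-1}$ that meets $C_{c-1}$ trivially. Let $G$ be the quotient. It contains $C_{c-1}$ with factor group $B$, so it is a periodic metabelian group. The image of $H'$ lies in $C_0$, and $[C_k,\,G]\subseteq C_{k-1}$. Hence $G'\subseteq C_{c-2}$ and $\gamma_{c+1}(G)=1$.
\gap

\emph{Choice of lifts.} We choose lifts $\tilde v_k,\,\tilde r_k,\,\tilde w_k\in H$ of $v_k,\,r_k,\,w_k$. The $\tilde v_k$ are arbitrary. The map $\iota(r_k,\,s)$ is constant, so we can choose $\tilde r_k$ with trivial image in $G$.

Write the character $\omega(w_k,\,\cdot\,)$ of $B$ as $b\mapsto j(b)/e$, where $j:B\to\Z/e$ is surjective. For a cyclic group $\langle x\rangle$ of order $e$, the quotient $\varpi^{c-1}/\varpi^c$ is cyclic of order $e$, generated by $(x-1)^{c-1}$. So there is an additive map $\eta:\Z[\langle x\rangle]/\varpi^c\to\T$ with $\eta((x-1)^{c-1})=1/e$. The map $b\mapsto\eta(x^{j(b)})$ lies in $C_{c-1}$. Commuting it $c-2$ times with an element on which $j$ takes the value $1$ gives the map $b\mapsto\eta((x-1)^{c-2})+j(b)/e$. We can therefore choose $\tilde w_k$ with image in $\gamma_{c-1}(G)$.
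\gap

\emph{The element.} The commutative ring $\Lambda=\Z[V]/\varpi^N(V)$ is torsion-free. Write $[v]$ for the image of $v\in V$ in $\Lambda$. If $v\in MV$, then $[v]-1\in N!\,\Lambda$, because $N!$ divides $\binom Mk$ for $0<k<N$. Hence the series for $\log[v]/([v]-1)$, computed in $\Lambda\otimes\Q$, lies in $\Lambda$. For each chosen lift $\tilde v$, let $\zeta\in\Z[H]$ be a preimage of this element, and put $\ell(\tilde v)=\zeta(\tilde v-1)$. Then $\ell(\tilde v)$ maps to $\log[v]$, and $\ell(\tilde v)\equiv\tilde v-1$ modulo $\varpi^2(H)$. Set
\[
\xi=\sum_k\ell(\tilde v_k)\ell(\tilde r_k)-2\ell(\tilde w_3)\ell(\tilde w_1)-\ell(\tilde w_4)\ell(\tilde w_2)\in\Z[H].
\]
By the choice of the lifts, the image of $\xi$ in $\Z[G]$ lies in $\varpi^N(G)$.

Since $\log[v]$ is additive in $v$, (\ref{identity}) shows that $\xi$ maps to zero in $\Lambda$. So $\xi\in\varpi^N(H)+\Z[H]\varpi(K)$, and there is $s\in\Q$ with
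\begin{equation}\label{xi}
\xi\equiv(0,\,s)-1\mod\varpi^N(H)+\varpi(H)\varpi(K).
\end{equation}
The map $\lambda:H\to\Q$ given by the second coordinate satisfies $\lambda((g-1)(h-1))=\frac12\omega(gK,\,hK)$. It therefore vanishes on $\varpi^3(H)+\varpi(H)\varpi(K)$. Applying it to (\ref{xi}) and using (\ref{identity}), we get $s=\frac12(0-2-1)=-\frac32$. The image $z$ of $(0,\,s)$ in $G$ is thus the element of order $2$ in $C_0=\T$.

Finally, let $\mathfrak b=\varpi(G)\varpi(C_0)$. Then $\mathfrak b/\varpi(G)\mathfrak b$ is a quotient of $G/G'\otimes C_0$, which is zero because $G$ is periodic and $C_0$ is divisible. Hence $\mathfrak b=\varpi(G)\mathfrak b$, and so $\mathfrak b\subseteq\varpi^N(G)$. Mapping (\ref{xi}) to $\Z[G]$ now gives $1\neq z\in\delta_N(G)$.
\end{proof}
\gap

Taking $c=n-1$ in Example \ref{example}, and combining it with Corollary \ref{five}, we see that $\delta_{n+1}(G)\subseteq\gamma_n(G)$ holds for all groups $G$ if and only if $n\leq 4$.

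\end{document}
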